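\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Van}{\operatorname{Van}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\bw}{{\textstyle\bigwedge}}

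\begin{document}
\pagestyle{plain}
\title{The Optimal Characteristic Bound for the Geometric Syzygy Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Geometric Syzygy Conjecture for general curves of genus $g$ in characteristic $p\geq\lfloor\frac{g-1}{2}\rfloor$. This bound is optimal for every prime $p$. We also give a criterion, in terms of base $p$ digits, for a single space $\K_{i,1}(C,\omega_C)$ to be spanned by syzygies of minimal rank. It applies in every genus when $p\geq i$, and in every characteristic when $3i\leq g+1$.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to find the best lower bound on the characteristic under which the Geometric Syzygy Conjecture holds. Let $C\subseteq\PP^{g-1}$ be a general canonical curve of genus $g\geq4$ over an algebraically closed field $\bbF$. The linear strand of its minimal free resolution is made up of the Koszul spaces $\K_{i,1}(C,\omega_C)$.

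The dimensions of these spaces are predicted by Green's Conjecture, proved for general curves in characteristic zero by Voisin \cite{V1}, \cite{V2}. In characteristic $p$ it was proved for $p\geq\frac{g+2}{2}$ in \cite{AFPRW}, and for $p\geq\lfloor\frac{g-1}{2}\rfloor$ by Raicu and Sam \cite{RS}, confirming a conjecture of Eisenbud and Schreyer \cite{ES}.

A finer question is where the syzygies come from. The \emph{rank} of $0\neq\alpha\in\K_{i,1}(C,\omega_C)$ is the least dimension of a subspace $\Lambda\subseteq H^0(\omega_C)$ such that $\alpha$ has a representative in $\bigwedge^i\Lambda\otimes H^0(\omega_C)$. It is at least $i+1$, and syzygies of rank $i+1$ come from the scrolls swept out by pencils on $C$, see \cite[Ch.\ 3]{AN}. The following conjecture is due to Schreyer.

\begin{conjecture}[Geometric Syzygy Conjecture]
For a general curve $C$ of genus $g$ and every $i$, the syzygies of rank $i+1$ span $\K_{i,1}(C,\omega_C)$.
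\end{conjecture}

In characteristic zero this is a theorem of von Bothmer for $g\leq8$ \cite{vB2}, and of Kemeny in general \cite{Ke2}. Wei \cite{W} treated the last linear syzygy space in even genus for $p>g$. Kemeny and Wei \cite{KW} proved the statement for $\K_{i,1}$ when $p>2g-2i-2$, and thereby the conjecture for $p\geq 2g-4$. Our main result is the following.

\begin{theorem}\label{thm-main}
The Geometric Syzygy Conjecture holds in genus $g\geq4$ and characteristic $p$ whenever
\[p\geq\left\lfloor\tfrac{g-1}{2}\right\rfloor,\quad\text{that is,}\quad g\leq 2p+2.\]
For every prime $p$, it fails in genus $g=2p+3$.
\end{theorem}

The failure in genus $2p+3$ is a failure of Green's Conjecture. It goes back to Schreyer and Mukai for $p=2,3$ and was observed experimentally for $p=5$, see \cite{BS}. We include a proof for all $p$.

The positive part follows from a statement about each syzygy space, which also applies when $p$ is small compared with $g$. Call a positive integer \emph{one-digit} if it has the form $ap^r$ with $1\leq a<p$, and write $v_p$ for the $p$-adic valuation.

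\begin{theorem}\label{thm-refined}
Let $1\leq i\leq j$ and $g=i+j+1\geq4$. Assume one of the following:
\begin{enumerate}[\normalfont(A)]
\item $v_p(e)\leq v_p(j)$ for every integer $e$ with $j-i<e<i$;
\item the interval $[i,j]$ contains two one-digit numbers.
\end{enumerate}
Then a general curve $C$ of genus $g$ in characteristic $p$ has $\K_{j,1}(C,\omega_C)=0$, and $\K_{i,1}(C,\omega_C)$ is spanned by syzygies of rank $i+1$.
\end{theorem}

\begin{corollary}\label{cor-cases}
Let $C$ be a general curve of genus $g\geq4$ in characteristic $p$, and let $1\leq i\leq\frac{g-1}{2}$. Then $\K_{i,1}(C,\omega_C)$ is spanned by syzygies of rank $i+1$ in each of the following cases:
\begin{enumerate}[\normalfont(1)]
\item $p\geq i$;
\item $3i\leq g+1$, with $p$ arbitrary;
\item $g-1-i$ is one-digit;
\item $i\leq p(p-1)$ and $g\geq2i+2p$.
\end{enumerate}
\end{corollary}

These cases also give the full conjecture for $(g,p)=(8,2)$, $(9,2)$ and $(12,3)$. We do not determine all the pairs with $g\geq2p+4$ for which it holds. Remark \ref{rem-limit} shows that other curves than ours would be needed for this.

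As in \cite{Ke2} and \cite{KW}, we degenerate to rational nodal curves and use Aprodu's projection of syzygies \cite{A}. In those papers the curves come from K3 surfaces. We use instead the explicit curves obtained from $\PP^1$ by gluing $g$ pairs of points $z,qz$, for one fixed scalar $q$. They are hyperplane sections of a deformation of the tangent developable, analogous to the deformations of K3 carpets in \cite{ES}. Their syzygies are computed by Koszul modules, as was discovered for the tangent developable in \cite{AFPRW}.

The key new point is Lemma \ref{lem-pfaffian}. It identifies the syzygies coming from a Grassmannian with the Buchsbaum--Rim syzygies of a Koszul module. Spanning then becomes a question about cohomology of divided powers on projective space, which we answer using the blocks of $\mathrm{SL}_2$. The passage from Grassmannian syzygies to scrollar ones in even genus follows the strategy of \cite{vB1}, see also \cite{Ke1}. The vanishing half of Theorem \ref{thm-refined} is known for $p\geq i$ by \cite{RS}. For $3i\leq g+1$, the corresponding vanishing for Koszul modules is due to Raicu and VandeBogert \cite{RV}.

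Throughout, $\bbF$ is algebraically closed of characteristic $p>0$. The properties of curves that we study are constructible and insensitive to extension of $\bbF$. We may therefore enlarge $\bbF$, and we fix $q\in\bbF^*$ which is not a root of unity. Divided powers are denoted by $\Gamma^c$.

\section{Preliminaries}

\subsection{Koszul cohomology}
For a graded algebra $R$ with $R_0=\bbF$, let $\K_{i,1}(R)$ be the homology of
\[\bw^{i+1}R_1\to\bw^iR_1\otimes R_1\to\bw^{i-1}R_1\otimes R_2.\]
It depends only on $R_{\leq2}$, and it is unchanged when $R$ is divided by a linear nonzerodivisor. For an integral nodal curve $C$ we take $R=\bigoplus H^0(\omega_C^m)$ and write $\K_{i,1}(C)$. For a projective surface $X$ we take its homogeneous coordinate ring and write $\K_{i,1}(X)$.

Let $M$ be the kernel of the evaluation map $H^0(\omega_C)\otimes\cO_C\to\omega_C$. Then
\[\K_{i,1}(C)=H^0(\bw^iM\otimes\omega_C)\big/\bw^{i+1}H^0(\omega_C),\]
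so its dimension is upper semicontinuous in families. If $C$ has genus $g=i+j+1$, then $\bigwedge^iM\otimes\omega_C$ is Serre dual to $\bigwedge^jM\otimes\omega_C$ and has Euler characteristic $(j-i)\binom{g-1}{i}$. Hence
\begin{equation}\label{eq-euler}
\dim\K_{i,1}(C)-\dim\K_{j,1}(C)=b(i,j):=\frac{ij(j-i)}{(i+1)(j+1)}\binom{i+j}{i}.
\end{equation}

\subsection{Scrollar syzygies}
\begin{definition}
A finite subscheme $D$ of an integral nodal curve $C$ of genus $g$ is \emph{$i$-special} if it has length $g-i$ and $h^0(\omega_C\otimes I_D)=i+1$.
\end{definition}
For such $D$, the space $\operatorname{Hom}(I_D,\cO_C)=H^1(\omega_C\otimes I_D)^\vee$ has dimension two. It is spanned by $1$ and a nonconstant rational function $f$. If $u_0,\dots,u_i$ is a basis of $H^0(\omega_C\otimes I_D)$, then
\begin{equation}\label{eq-sigma}
\sigma_D=\sum_{a=0}^i(-1)^a\,u_0\wedge\dots\wedge\widehat{u_a}\wedge\dots\wedge u_i\otimes fu_a
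\end{equation}
is a Koszul cycle. Its class in $\K_{i,1}(C)$ is well defined up to a scalar and has rank at most $i+1$.

\subsection{Bundles on the Grassmannian}
Let $H$ be a vector space of dimension $n\geq3$. Let $\PP$ be the space of lines in $H$, and put $\cT=T_\PP(-2)$, so that
\begin{equation}\label{eq-T}
0\to\cO_\PP(-2)\to H\otimes\cO_\PP(-1)\to\cT\to0.
\end{equation}
Let $G$ be the Grassmannian of two-dimensional subspaces of $H$, and $\cQ$ the dual of its tautological subbundle. For $a\geq b$ set
\[\nabla(a,b)=(\Sym^{a-b}\cQ)(b),\qquad\Delta(a,b)=(\Gamma^{a-b}\cQ)(b).\]
As $\omega_G=\cO_G(-n)$, the Serre dual of $\Delta(a,b)$ is $\nabla(-b-n,-a-n)$.

\begin{lemma}\label{lem-bott}
\begin{enumerate}[\normalfont(1)]
\item The bundle $\nabla(a,b)$ has no cohomology if $-(n-2)\leq b\leq-1$, and no higher cohomology if $b=0$.
\item If $b=-(n-1)-c$ with $c\geq0$, then for all $e\in\mathbb{Z}$
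\[H^{n-2+e}(G,\nabla(a,b))\simeq H^e(\PP,(\Gamma^c\cT)(a+c+1)).\]
\item If $a>-n$, then $H^e(G,\Delta(a,b))=0$ for $e>n-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
On the variety of flags $\ell\subset A\subset H$ with $\dim\ell=1$ and $\dim A=2$, consider the line bundle $\ell^{-a}\otimes(A/\ell)^{-b}$. Its derived direct image on $G$ is $\nabla(a,b)$. The projection to $\PP$ is the $\PP^{n-2}$-bundle of lines in $H/\ell=\cT(1)$. The derived direct image under this projection is $\cO(a)$ for $b=0$ and vanishes for $-(n-2)\leq b\leq-1$. For $b=-(n-1)-c$ it is $\Gamma^c(H/\ell)\otimes\cO(a+1)$, placed in degree $n-2$. This gives (1) and (2). In particular $\nabla(a,b)$ has no cohomology in degrees below $n-2$ when $b<0$. Now (3) follows by Serre duality.
\end{proof}

These bundles are associated to the induced and Weyl modules of $\mathrm{GL}_2$. Let $L(a,b)$ be the bundle associated to the simple module of highest weight $(a,b)$. It is a quotient of $\Delta(a,b)$, and the other composition factors of $\Delta(a,b)$ have lower weight. For $j\geq1$ put
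\[E(j)=\{e\in\mathbb{Z}\;:\;0\leq e<j/2,\ \ p^{v_p(j)+1}\text{ divides }e\text{ or }j-e\}.\]
The description of the blocks of $\mathrm{SL}_2$, \cite[II.7.2]{J}, gives the following.

\begin{lemma}\label{lem-blocks}
If $a-b=j-1$ and $e\in E(j)$, then all composition factors of $\Delta(a-e,b+e)$ and $\nabla(a-e,b+e)$ have the form $L(a-e',b+e')$ with $e'\in E(j)$ and $e'\geq e$. If $j$ is one-digit, then $E(j)=\{0\}$, so that $\Delta(a,b)\simeq\nabla(a,b)$.
\end{lemma}

\subsection{Koszul modules in characteristic $p$}\label{sec-koszul}
Let $w:\bigwedge^2H\to U$ be a surjection onto a space of dimension $2n-3$ which kills no nonzero decomposable vector. It defines a finite morphism from $G$ onto the projective space $\PP(U)$ of lines in $U$. Put $V=H^\vee$ and $K=U^\vee\subseteq\bigwedge^2V$. The \emph{Koszul module} $W=\bigoplus_{m\geq0}W_m$ is the $\Sym V$-module in which $W_m$ is the homology of
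\begin{equation}\label{eq-W}
K\otimes\Sym^mV\to V\otimes\Sym^{m+1}V\to\Sym^{m+2}V.
\end{equation}
The map $w$ embeds $\cT$ as a subbundle of $U\otimes\cO_\PP$. Dually, we have an exact sequence of vector bundles
\begin{equation}\label{eq-N}
0\to\cN\to K\otimes\cO_\PP\to\Omega_\PP(2)\to0,
\end{equation}
and $W_m=H^1(\cN(m))$ for $m\geq0$.

Write $n=i+2$. Then $\cN$ has rank $i$ and determinant $\cO(-i)$, so $\cN(i)\simeq\bigwedge^{i-1}\cN^\vee$. Counting dimensions in \eqref{eq-N} gives
\begin{equation}\label{eq-count}
h^0(\cN(j-1))-\dim W_{j-1}=(2i+1)\binom{i+j}{i+1}-j\binom{i+j+1}{i}=b(i,j).
\end{equation}
In any characteristic, the sequence $0\to\cT\to U\otimes\cO\to\cN^\vee\to0$ yields a resolution of Buchsbaum--Rim type, see \cite[\S V]{ABW}:
\begin{equation}\label{eq-BR}
0\to\Gamma^{i-1}\cT\to\dots\to\bw^{i-1-c}U\otimes\Gamma^c\cT\to\dots\to\bw^{i-1}U\otimes\cO\to\cN(i)\to0.
\end{equation}
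For $t\geq0$, let $B_t\subseteq H^0(\cN(i+t))$ be the image of $\bigwedge^{i-1}U\otimes\Sym^tV$.

\begin{proposition}\label{prop-generation}
Let $n=i+2$, and let $j\geq i$ satisfy \textup{(A)} or \textup{(B)}. Then $W_{j-1}=0$. If $j>i$, then $B_{j-i-1}=H^0(\cN(j-1))$, and this space has dimension $b(i,j)$.
\end{proposition}
\begin{proof}
Assume (A), and put $t=j-i-1$. By \eqref{eq-BR} and \eqref{eq-count}, it is enough to show that $(\Gamma^c\cT)(t)$ has no higher cohomology for $0\leq c\leq i-1$. Set $a=t-c-1$ and $b=-i-1-c$, so that $a-b=j-1$. By Lemma \ref{lem-bott}(2), we must show that $\nabla(a,b)$ has no cohomology in degrees above $n-2$.

Every $e\in E(j)$ satisfies $e\leq j-i$. Otherwise both $e$ and $j-e$ would lie strictly between $j-i$ and $i$, contradicting (A). Thus
\[a-e\geq t-i-(j-i)=-i-1>-n.\]
By Lemma \ref{lem-bott}(3), the bundle $\Delta(a-e,b+e)$ has no cohomology above degree $n-2$. The same then holds for its quotient $L(a-e,b+e)$, by descending induction on $e\in E(j)$, since the kernel is filtered by simple factors with larger index in $E(j)$. By Lemma \ref{lem-blocks}, it holds for $\nabla(a,b)$.

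Now assume (B), and let $N<N'$ be one-digit numbers in $[i,j]$. Condition (A) holds for $(i,N)$ and $(i,N')$, because $N<p^{v_p(N)+1}$ and likewise for $N'$. In particular $H^1(\cN(N-1))=0$. By \eqref{eq-N} we also have $H^e(\cN(N-e))=0$ for $e\geq2$. So $\cN$ is $N$-regular. Hence $W_{j-1}=0$, and
\[H^0(\cN(j-1))=\Sym^{j-N'}V\cdot H^0(\cN(N'-1))=\Sym^{j-N'}V\cdot B_{N'-i-1}=B_{j-i-1}.\qedhere\]
\end{proof}

\begin{lemma}\label{lem-lines}
Let $n\geq4$, and assume that $n-3$ or $n-2$ is one-digit. Let $Z$ be a reduced fibre of $G\to\PP(U)$. Then no nonzero form of degree $n-4$ on $H$ vanishes on all the subspaces $A\in Z$.
\end{lemma}
\begin{proof}
Choose $m\in\{n-4,n-3\}$ with $m+1$ one-digit. After multiplying by a linear form if necessary, it suffices to treat forms of degree $m$. These are the sections of $\Sym^m\cQ$, so we need $H^0(I_Z\otimes\Sym^m\cQ)=0$.

The scheme $Z$ is a complete intersection of $2n-4$ hyperplane sections of $G$. By its Koszul resolution, it is enough that
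\[H^{l-1}(G,\nabla(m-l,-l))=0\quad\text{for }1\leq l\leq2n-4.\]
For $l\leq n-2$ this is Lemma \ref{lem-bott}(1). For $l\geq n-1$, Lemma \ref{lem-blocks} shows that the group is dual to $H^{2n-3-l}(\nabla(l-n,l-m-n))$. Here $2n-3-l>0$ and $-(n-2)\leq l-m-n\leq0$, so Lemma \ref{lem-bott}(1) applies again.
\end{proof}

\section{Rational nodal curves in $\PP^{g-1}$}

Let $P_d\subseteq\bbF[z]$ be the space of polynomials of degree at most $d$, and let $\ev_y$ denote evaluation at $y$. Define
\[w:\bw^2P_d\to P_{2d-2},\qquad w(s,t)=\frac{s(z)t(qz)-s(qz)t(z)}{z}.\]
Since $w(z^a,z^b)=(q^b-q^a)z^{a+b-1}$, this map is surjective. If $s\neq0$ and $w(s,t)=0$, then $t/s$ is invariant under $z\mapsto qz$, hence constant. So \S\ref{sec-koszul} applies to $H=P_d$. We denote the resulting Koszul module by $W^{(d)}$.

The finite morphism $\operatorname{Gr}(2,P_d)\to\PP(P_{2d-2})$ is \'etale at $\langle1,z^d\rangle$. Indeed, $w(1,z^c)$ and $w(z^c,z^d)$ for $0<c<d$, together with $w(1,z^d)$, form a basis of $P_{2d-2}$. Its general fibre is therefore reduced.

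Call $F\in P_g$ \emph{admissible} if it has degree $g$ and its roots $z_1,\dots,z_g$ are such that the $2g$ points $z_l,qz_l$ are distinct. A general $F$ is admissible. Let $C_F$ be the nodal curve of genus $g$ obtained from $\PP^1$ by identifying $z_l$ with $qz_l$ for every $l$. Its partial normalizations are the curves $C_{F'}$ with $F'\mid F$.

\begin{lemma}\label{lem-BN}
The rank one torsion-free sheaves on $C_F$ with Euler characteristic $d+1-g$ and at least two sections form a family of dimension at most $2d-2-g$. In particular there are none if $2d-2-g<0$.
\end{lemma}
\begin{proof}
Two independent sections of a line bundle of degree $d$ pull back to $s,t\in P_d$ with $F\mid w(s,t)$. Suppose that exactly $c$ nodes are base points of this pencil. Removing the $2c$ corresponding linear factors leaves a pencil in $P_{d-2c}$ whose image under $w$ vanishes at $g-c$ prescribed points. By finiteness, such pencils depend on at most $2(d-2c)-2-(g-c)$ parameters. The pencil determines the gluing of the line bundle at the $g-c$ other nodes. So the line bundles depend on at most $2d-2-g-2c$ parameters.

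A sheaf which is not locally free at exactly $c$ nodes is the direct image of a line bundle of degree $d-c$ on a curve $C_{F'}$ of genus $g-c$. These depend on at most $2d-2-g-c$ parameters.
\end{proof}

Let $X_g\subseteq\PP^g=\operatorname{Proj}\Sym P_g$ be the integral surface swept out by the lines joining $\ev_z$ to $\ev_{qz}$. The map
\begin{equation}\label{eq-forms}
P\longmapsto\left(\frac{P(z)}{F(z)}-\frac{P(z/q)}{F(z/q)}\right)\frac{dz}{z}
\end{equation}
identifies $P_g/\langle F\rangle$ with $H^0(\omega_{C_F})$. Under this identification, the residue at the node over $z_l$ is a nonzero multiple of $\ev_{z_l}$. The canonical image of a general $z\in C_F$ lies on the line joining $\ev_{z/q}$ to $\ev_z$, so the canonical curve is contained in $X_g\cap\{F=0\}$.

\begin{proposition}\label{prop-model}
For admissible $F$ of degree $g\geq3$ and $1\leq a\leq g-2$, we have
\[\K_{a,1}(C_F)\simeq\K_{a,1}(X_g)\simeq\big(W^{(g-a)}_{a-1}\big)^\vee.\]
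\end{proposition}
\begin{proof}
Let $R$ be the coordinate ring of $X_g$. A tensor $\beta(x,y)\in P_g\otimes P_g$ maps to zero in $R_2$ if and only if
\begin{equation}\label{eq-quadrics}
\beta(z,z)=0\quad\text{and}\quad\beta(z,qz)+\beta(qz,z)=0.
\end{equation}
This imposes at most two conditions in each total degree $0,\dots,2g$, and at most one in the degrees $0,1,2g-1,2g$. So $\dim R_2\leq4g-2$ and $\dim(R/F)_2\leq3g-3$.

For the first isomorphism it now suffices to find $3g-3$ independent products of sections of $\omega_{C_F}$, since then $R/F$ agrees with the canonical ring in degrees at most two. Put $\omega_l=dz/(z-z_l)(z-qz_l)$. Take the squares $\omega_l^2$, the products $\omega_1\omega_l$ for $l\geq2$, and the products $\omega_2\omega_l$ for $l\geq3$. Comparing double poles, we see that a relation among these has the form $\omega_1\eta_1=\omega_2\eta_2$. If $\eta_2$ had a nonzero residue at $z_l$, then the degree two function $\omega_1/\omega_2$ would descend to the genus three curve with nodes over $z_1,z_2,z_l$. This contradicts Lemma \ref{lem-BN}, so the relation is trivial.

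For the second isomorphism, view $\bigwedge^aP_g\otimes P_g$ as the space of polynomials $\Phi(x_1,\dots,x_a;y)$ of degree at most $g$ in each variable which are divisible by the Vandermonde determinant $\Van(x_1,\dots,x_a)$ with symmetric quotient. Then $\Phi$ is a cycle if and only if it satisfies \eqref{eq-quadrics} in the variables $(x_1,y)$. The first condition says that
\begin{equation}\label{eq-Psi}
\Phi=\Van(x_1,\dots,x_a,y)\,\Psi(x_1,\dots,x_a;y),
\end{equation}
with $\Psi$ symmetric in the $x$'s and of degree at most $d=g-a$ in each variable. In other words, $\Psi\in\Gamma^aP_d\otimes P_d$. The second condition then reads
\[\Psi(z,x_2,\dots,x_a;qz)=\Psi(qz,x_2,\dots,x_a;z).\]
The boundaries are those $\Phi$ for which $\Psi$ is symmetric in all its variables. Thus $\K_{a,1}(X_g)$ is the homology of
\[\Gamma^{a+1}P_d\to\Gamma^aP_d\otimes P_d\to\Gamma^{a-1}P_d\otimes P_{2d-2},\]
where the second map is comultiplication followed by $w$. This complex is dual to \eqref{eq-W} for $m=a-1$.
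\end{proof}

Let $\cS_i(F)\subseteq\K_{i,1}(C_F)=\K_{i,1}(X_g)$ be the span of the classes $\sigma_D$, for $D\subset C_F$ an $i$-special subscheme.

\begin{proposition}\label{prop-deform}
Let $g=i+j+1$. Suppose that $\K_{j,1}(C_F)=0$ and $\cS_i(F)=\K_{i,1}(C_F)$ for some admissible $F$ of degree $g$. Then a general smooth curve $C$ of genus $g$ has $\K_{j,1}(C)=0$, and $\K_{i,1}(C)$ is spanned by syzygies of rank $i+1$.
\end{proposition}
\begin{proof}
By semicontinuity and \eqref{eq-euler}, we have $\K_{j,1}(C)=0$ and $\dim\K_{i,1}(C)=b$, where $b=b(i,j)$. Choose $i$-special subschemes $D_1,\dots,D_b\subset C_F$ with independent syzygies. Let $\mathcal{C}\to T$ be a family of integral nodal curves containing $C_F$, with $T$ irreducible and \'etale over the stack $\overline{\mathcal{M}}_g$.

The relative Hilbert scheme of $g-i$ points is flat of relative dimension $g-i$, since the curves are locally planar \cite{AIK}. In its $b$-fold fibre product over $T$, let $Y$ be the locally closed locus of tuples of $i$-special subschemes. Each of the $b$ conditions says that a map from a bundle of rank $g$ to one of rank $g-i$ has corank one. So every component of $Y$ has dimension at least
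\[\dim T+b(g-i)-b(i+1)=\dim T+b(g-2i-1).\]
On the other hand, an $i$-special subscheme of $C_F$ is determined by the sheaf $\mathcal{H}om(I_D,\cO)$ and a line in its two-dimensional space of sections. By Lemma \ref{lem-BN} with $d=g-i$, these subschemes form a family of dimension at most $g-2i-1$. Hence every component of $Y$ through $(D_1,\dots,D_b)$ dominates $T$.

On $Y_{\mathrm{red}}$, the spaces $H^0(\omega\otimes I_D)$ and $H^1(\omega\otimes I_D)$ form vector bundles, so the cycles \eqref{eq-sigma} vary algebraically. Their independence modulo boundaries is an open condition. So the general fibre of $\mathcal{C}$ has $b$ independent syzygies of rank $i+1$.
\end{proof}

\section{Syzygies from Grassmannians}

Fix $i\geq1$ and indeterminates $x_0,\dots,x_i$. In this section $\cN$ and $B_t$ refer to $H=P_{i+1}$ and $U=P_{2i}$. We embed both $\K_{i,1}(X_g)$ and $B_t$ in the field $\bbF(x)=\bbF(x_0,\dots,x_i)$, and compare the images.

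For a class $\alpha\in\K_{i,1}(X_g)$ represented by $\Phi$, put
\[\Theta(\alpha)=\Phi(x_1,x_2,\dots,x_i;x_0)+\Phi(x_0,x_2,\dots,x_i;x_1).\]
By \eqref{eq-Psi}, this vanishes exactly when $\Psi$ is symmetric in all its variables. So $\Theta$ is well defined and injective.

Next let $R(z)=\prod_{a=0}^i(z-x_a)(z-qx_a)$, and define functionals on $P_{2i}$, with values in $\bbF(x)$, by
\[\rho_a(P)=\frac{P(x_a)}{R'(x_a)}+\frac{P(qx_a)}{R'(qx_a)},\qquad0\leq a\leq i.\]
Put $r(z)=\prod_a(z-qx_a)\in P_{i+1}\otimes\bbF(x)$. Then $[r]$ lies over the generic point of $\PP=\PP(P_{i+1})$.

\begin{lemma}\label{lem-theta}
The $\rho_a$ span the fibre of $\cN$ at $[r]$. For every $t\geq0$, the map
\[\theta:H^0\big((\bw^{i-1}\cN^\vee)(t)\big)\to\bbF(x),\qquad\theta(\gamma)=\gamma(r)(\rho_2,\dots,\rho_i)\]
is injective.
\end{lemma}
\begin{proof}
The fibre of $\cN$ is the annihilator of $w(r,P_{i+1})$. For $u\in P_{i+1}$ and $h=u/r$, we have
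\[\frac{w(r,u)}{R}\,dz=q^{i+1}\big(h(qz)-h(z)\big)\frac{dz}{z}.\]
The residues of this form at $x_a$ and $qx_a$ cancel, so $\rho_a$ lies in the fibre. The evaluations at the $2i+2$ roots of $R$ satisfy a single linear relation on $P_{2i}$, namely $\sum_a\rho_a=0$. So the $\rho_a$ span a space of dimension $i=\operatorname{rk}\cN$.

Suppose $\theta(\gamma)=0$. Permuting the variables, we see that $\gamma(r)$ vanishes on any $i-1$ of the $\rho_a$. Thus $\gamma(r)=0$, and so $\gamma=0$.
\end{proof}

For $s\in P_{i+2}$, set
\[\lambda_s=s\wedge zs\wedge\dots\wedge z^{i-2}s\in\bw^{i-1}P_{2i}.\]
The Pl\"ucker coordinates of $\lambda_s$ are linearly independent forms of degree $i-1$ in the coefficients $s_0,\dots,s_{i+2}$ of $s$. This is a form of Hermite reciprocity. To see it, give $s_a$ the weight $a^2$. The minor with columns $m_0<\dots<m_{i-2}$ has $\prod_bs_{m_b-b}$ as its unique term of least weight, and these monomials are distinct. In particular, the $\lambda_s$ span $\bigwedge^{i-1}P_{2i}$. We also write $\lambda_s$ for the image in $B_0$.

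\begin{lemma}\label{lem-pfaffian}
There is a nonzero $\nu\in\bbF(x)$ with the following property. For every nonzero $s\in P_{i+2}$ there is a class $\alpha_s\in\K_{i,1}(X_{2i+2})$ with
\[\Theta(\alpha_s)=\nu\,\theta(\lambda_s).\]
If $F=w(s,t)$ is admissible of degree $2i+2$ for some $t\in P_{i+2}$, then $\alpha_s\in\cS_i(F)$.
\end{lemma}
\begin{proof}
A point on the line joining $\ev_{z/q}$ to $\ev_z$ pulls back under $w$ to a decomposable form $\ev_z\wedge\xi$ on $P_{i+2}$. So the linear forms $w(e,e')$ satisfy the Pl\"ucker relations on $X_{2i+2}$.

Complete $s$ to a basis $s,e_1,\dots,e_{i+2}$ of $P_{i+2}$ having determinant one with respect to the monomial basis. Put $u_a=w(s,e_a)$ and
\begin{equation}\label{eq-alpha}
\alpha_s=\sum_{a<b}(-1)^{a+b}\,u_1\wedge\dots\widehat{u_a}\dots\widehat{u_b}\dots\wedge u_{i+2}\otimes w(e_a,e_b).
\end{equation}
This is a cycle, since $u_aw(e_b,e_c)-u_bw(e_a,e_c)+u_cw(e_a,e_b)=0$ on $X_{2i+2}$.

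\emph{Computation of $\Theta(\alpha_s)$.} All signs below depend only on $i$. Let $\kappa_a=x_a^{-1}\ev_{x_a}\wedge\ev_{qx_a}$, so that $\kappa_a(e,e')=w(e,e')(x_a)$. Let $\phi_a=\iota_s\kappa_a$ be its contraction with $s$. By Laplace expansion, the polynomial representing \eqref{eq-alpha} is
\[\Phi(x_1,\dots,x_i;x_0)=\pm(\phi_1\wedge\dots\wedge\phi_i\wedge\kappa_0)(e_1,\dots,e_{i+2}).\]
We have $\iota_s(\kappa_0\wedge\kappa_1)=\phi_0\wedge\kappa_1+\phi_1\wedge\kappa_0$ and $\iota_s\phi_a=0$. Therefore
\[\Theta(\alpha_s)=\pm(\kappa_0\wedge\kappa_1\wedge\phi_2\wedge\dots\wedge\phi_i)(1,z,\dots,z^{i+2}).\]

Work over $\bbF(x)$, and let $E=\bigoplus_aE_a$ be the space of functions on the roots of $R$, where $E_a$ consists of those supported on $\{x_a,qx_a\}$. Then $P_{i+2}\subseteq E$, and $\kappa=\kappa_0\wedge\dots\wedge\kappa_i$ is a volume form on $E$. Let $s^{(a)}\in E_a$ be the component of $s$. Contraction with $s^{(a)}$ sends $\kappa_a$ to $\phi_a$ and kills the other factors. So
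\[\Theta(\alpha_s)=\pm\kappa(s^{(2)},\dots,s^{(i)},1,z,\dots,z^{i+2}).\]
This is a fixed volume form on $E/P_{i+2}$, evaluated on $s^{(2)},\dots,s^{(i)}$.

For the perfect pairing $\langle u,h\rangle=\sum_{R(y)=0}u(y)h(y)/R'(y)$ on $E$, the subspaces $P_{i+2}$ and $P_{i-2}$ are orthogonal and of complementary dimension. Hence $E/P_{i+2}\simeq P_{i-2}^\vee$. So there is $\nu\neq0$, independent of $s$, with
\[\Theta(\alpha_s)=\nu\det\big(\langle s^{(a)},z^b\rangle\big)=\nu\det\big(\rho_a(z^bs)\big)=\nu\,\theta(\lambda_s),\]
where $2\leq a\leq i$ and $0\leq b\leq i-2$. As $\Theta$ is injective, the class $\alpha_s$ does not depend on the chosen basis.

\emph{Restriction to $C_F$.} Suppose $F=w(s,t)$ is admissible of degree $2i+2$. Then $s$ and $t$ have no common zero on $\PP^1$. A common zero $y\neq0,\infty$ would make both $y$ and $y/q$ roots of $F$, while a common zero at $0$ or $\infty$ would force $F(0)=0$ or $\deg F<2i+2$. So $f=t/s$ defines a morphism $C_F\to\PP^1$ of degree $i+2$. Let $D=f^*(\infty)$. By Lemma \ref{lem-BN} and Riemann--Roch, $h^0(\cO(D))=2$: otherwise, subtracting a general point would give a pencil of degree $i+1$. So $D$ is $i$-special.

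The form $\ev_z\wedge\xi$ attached to a general point $z\in C_F$ kills $s\wedge t$, that is, $s(z)\xi(t)=t(z)\xi(s)$. It follows that $w(t,e)=f\cdot w(s,e)$ in $H^0(\omega_{C_F})$ for all $e$. Choose the basis with $e_{i+2}=t$, so that $u_{i+2}=F$. Then $u_1,\dots,u_{i+1}$ restrict to a basis of $H^0(\omega_{C_F}(-D))$. Modulo $F$, only the terms with $b=i+2$ survive in \eqref{eq-alpha}, and they add up to $\pm\sigma_D$.
\end{proof}

Put $\cB_t=\nu\,\theta(B_t)\subseteq\bbF(x)$. By Lemma \ref{lem-theta}, $\dim\cB_t=\dim B_t$.

\begin{proposition}\label{prop-even}
We have $\cB_0\subseteq\Theta(\K_{i,1}(X_{2i+2}))$. If $i$ or $i+1$ is one-digit and $F\in P_{2i+2}$ is general, then $\cB_0\subseteq\Theta(\cS_i(F))$.
\end{proposition}
\begin{proof}
The first claim holds because the $\lambda_s$ span $\bigwedge^{i-1}P_{2i}$. For the second, let $Z\subseteq\operatorname{Gr}(2,P_{i+2})$ be the fibre over $[F]$, which is reduced. A nonzero functional on $\bigwedge^{i-1}P_{2i}$, evaluated on $\lambda_s$, is a nonzero form of degree $i-1$ in $s$. By Lemma \ref{lem-lines} with $n=i+3$, it does not vanish on all $A\in Z$. So the $\lambda_s$ with $s\in A\in Z$ already span $\bigwedge^{i-1}P_{2i}$. Now apply Lemma \ref{lem-pfaffian}.
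\end{proof}

\section{Projection of Syzygies}

Let $y\in\bbF$. By \eqref{eq-quadrics}, multiplication by $z-y$ from $P_{g-1}$ to $P_g$ induces a map
\[m_y:\K_{i,1}(X_{g-1})\to\K_{i,1}(X_g),\qquad\Theta(m_y\alpha)=\prod_{a=0}^i(x_a-y)\cdot\Theta(\alpha).\]
It is injective. The product here is a nonzero multiple of $r(qy)$, and the forms $\ev_{qy}$ for any $i+2$ distinct values of $y$ span $P_{i+1}^\vee$. So for any set $Y\subseteq\bbF$ with at least $i+2$ elements,
\begin{equation}\label{eq-step}
\cB_{t+1}=\sum_{y\in Y}\ \prod_{a=0}^i(x_a-y)\cdot\cB_t.
\end{equation}
Together with Proposition \ref{prop-even}, this gives
\begin{equation}\label{eq-contained}
\cB_t\subseteq\Theta(\K_{i,1}(X_{2i+2+t}))\quad\text{for all }t\geq0.
\end{equation}

In the other direction, setting $x_1=y$ in the polynomial $\Psi$ of \eqref{eq-Psi} defines
\[\pi_y:\K_{i+1,1}(X_g)\to\K_{i,1}(X_{g-1}).\]
Under Proposition \ref{prop-model}, it is dual to multiplication by $\ev_y$ from $W^{(g-i-1)}_{i-1}$ to $W^{(g-i-1)}_i$. By \eqref{eq-Psi}, the composite $m_y\circ\pi_y$ is, up to sign, contraction of the exterior factor with $\ev_y$. Thus $\pi_y$ is Aprodu's projection map.

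\begin{lemma}\label{lem-functorial}
Let $F=(z-y)F'$ be admissible of degree $g\geq4$. Then
\[m_y\,\cS_i(F')\subseteq\cS_i(F)\quad\text{and}\quad\pi_y\,\cS_{i+1}(F)\subseteq\cS_i(F').\]
\end{lemma}
\begin{proof}
Let $\mu:C'=C_{F'}\to C=C_F$ be the normalization at the node over $y$. By \eqref{eq-forms}, the map $m_y$ is induced by the inclusion $H^0(\omega_{C'})\subseteq H^0(\omega_C)$, whose image is the kernel of $\ev_y$.

Let $D'\subset C'$ be $i$-special, with function $f$. Let $\mathfrak{c}\subseteq\cO_{C'}$ be the ideal of the two points over the node. The ideal $I_D=\mu_*(\mathfrak{c}\,I_{D'})\subseteq\cO_C$ has colength $g-i$. We have $\omega_C\otimes I_D=\mu_*(\omega_{C'}\otimes I_{D'})$ and $fI_D\subseteq\cO_C$. So $D$ is $i$-special and $\sigma_D=m_y\sigma_{D'}$.

Now let $D\subset C$ be $(i+1)$-special, and put $\Lambda=H^0(\omega_C\otimes I_D)$. If $\ev_y$ vanishes on $\Lambda$, then $\pi_y\sigma_D=0$. Otherwise $D$ misses the node, so it lifts to a subscheme $D'\subset C'$ of the same length. We have $H^0(\omega_{C'}\otimes I_{D'})=\Lambda\cap\ker\ev_y$, so $D'$ is $i$-special, with the same function $f$. Choose a basis of $\Lambda$ with $\ev_y(u_0)=1$ and $\ev_y(u_a)=0$ for $a>0$. Contracting \eqref{eq-sigma} with $\ev_y$ gives $\pi_y\sigma_D=\pm\sigma_{D'}$.
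\end{proof}

\begin{lemma}\label{lem-count}
Let $j\geq i$ satisfy \textup{(A)} or \textup{(B)}, and let $F$ be admissible of degree $i+j+1$. Then $\K_{j,1}(C_F)=0$. If $j>i$ and $\cB_{j-i-1}\subseteq\Theta(\cS_i(F))$, then $\cS_i(F)=\K_{i,1}(C_F)$.
\end{lemma}
\begin{proof}
By Propositions \ref{prop-model} and \ref{prop-generation}, $\K_{j,1}(C_F)=(W^{(i+1)}_{j-1})^\vee=0$. By \eqref{eq-euler} and Proposition \ref{prop-generation}, the spaces $\K_{i,1}(C_F)$ and $\cB_{j-i-1}$ both have dimension $b(i,j)$.
\end{proof}

\begin{proposition}\label{prop-descend}
Let $N$ be one-digit and $1\leq i<N$. For general $F$ of degree $i+N+1$, we have $\cS_i(F)=\K_{i,1}(C_F)$.
\end{proposition}
\begin{proof}
We use descending induction on $i$. The case $i=N-1$ follows from Proposition \ref{prop-even} and Lemma \ref{lem-count}.

Let $i\leq N-2$, and consider $W=W^{(N+1)}$, with its spaces $V$ and $K$. It is the cokernel of
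\[\partial:K\otimes\Sym V\to\bigoplus_{m\geq0}H^0(\Omega_\PP(m+2)).\]
Proposition \ref{prop-generation} for the pair $(N,N)$ gives $W_{N-1}=0$. As $b(N,N)=0$, formula \eqref{eq-count} shows that $\partial$ is injective in degree $N-1$, hence in all degrees $m\leq N-1$.

Suppose that $\varphi\in W_{i-1}=\K_{i,1}(C_F)^\vee$ annihilates $\cS_i(F)$. Since $F$ is general, the inductive hypothesis applies to $(z-y)F$ for all but finitely many $y$. For such $y$, Lemma \ref{lem-functorial} shows that $\varphi\circ\pi_y=0$, that is, $\ev_y\cdot\varphi=0$ in $W_i$.

Take two such values, giving independent linear forms $\ell_1,\ell_2\in V$, and lift $\varphi$ to $\widetilde\varphi\in H^0(\Omega_\PP(i+1))$. Write $\ell_a\widetilde\varphi=\partial\gamma_a$. Injectivity in degree $i+1\leq N-1$ gives $\ell_2\gamma_1=\ell_1\gamma_2$. So $\gamma_1=\ell_1\gamma$ for some $\gamma$. The target of $\partial$ is torsion-free, so $\widetilde\varphi=\partial\gamma$ and $\varphi=0$.
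\end{proof}

\begin{proposition}\label{prop-ascend}
Suppose that $j>i$ and that $[i,j]$ contains a one-digit number. For general $F$ of degree $i+j+1$, we have $\cB_{j-i-1}\subseteq\Theta(\cS_i(F))$.
\end{proposition}
\begin{proof}
Let $N$ be the least one-digit number with $N\geq i$. We use induction on $j$, starting at $j=\max(N,i+1)$. If this value is $i+1$, the claim is Proposition \ref{prop-even}. If it is $N>i+1$, the claim follows from Proposition \ref{prop-descend} and \eqref{eq-contained}.

For larger $j$, the inductive hypothesis applies to $F/(z-y)$ for every root $y$ of a general $F$. By Lemma \ref{lem-functorial}, the space $\Theta(\cS_i(F))$ contains $\prod_a(x_a-y)\cdot\cB_{j-i-2}$ for each of these $i+j+1$ roots. We conclude by \eqref{eq-step}.
\end{proof}

\section{The Geometric Syzygy Conjecture}

\begin{proof}[Proof of Theorem \ref{thm-refined}]
We first check that $[i,j]$ contains a one-digit number. Under (B) this is clear. Assume (A), and let $N$ be the largest one-digit number with $N\leq j$. Then $j<2N$. If $N<i$, then $j-i<N<i$ and $v_p(N)>v_p(j)$, which contradicts (A).

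Let $F$ be general of degree $g$. By Lemma \ref{lem-count} we have $\K_{j,1}(C_F)=0$. If $i=j$, then $\cS_i(F)=\K_{i,1}(C_F)=0$. If $i<j$, then $\cS_i(F)=\K_{i,1}(C_F)$ by Proposition \ref{prop-ascend} and Lemma \ref{lem-count}. The theorem follows from Proposition \ref{prop-deform}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-cases}]
Put $j=g-1-i$, and let $j-i<e<i$. In case (1) we have $0<e<p$. In case (2) we have $j\geq2i-2$, which forces $j=2e$. In case (3) we have $0<e<j<p^{v_p(j)+1}$. So (A) holds in these three cases. In case (4), the interval $[i,j]$ contains two multiples of $p$ which are at most $p^2$, so (B) holds.
\end{proof}

It remains to treat genus $2p+3$. We use the following theorem of Hirschowitz--Ramanan \cite{HR} and Voisin \cite{V2}: a smooth curve of genus $2a+1$ in characteristic zero with no pencil of degree at most $a+1$ has $\K_{a,1}=0$.

\begin{proposition}\label{prop-sharp}
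Let $a=p+1$. A general curve $C$ of genus $2a+1$ in characteristic $p$ has $\K_{a,1}(C)\neq0$, and this space contains no syzygy of rank $a+1$.
\end{proposition}
\begin{proof}
\emph{The nodal curve.} Let $F$ be admissible of degree $g=2a+1$. By Proposition \ref{prop-model}, $\K_{a,1}(C_F)$ is dual to $H^1(\cN(a-1))$ on $\PP=\PP^{p+2}$. By \eqref{eq-T}, the bundle $(\Sym^c\cT)(-1)$ has no cohomology for $0\leq c\leq p$. As $\Gamma^c\simeq\Sym^c$ for $c<p$, the resolution \eqref{eq-BR} gives
\begin{equation}\label{eq-top}
H^1(\cN(a-1))\simeq H^{p+1}\big((\Gamma^p\cT)(-1)\big).
\end{equation}
Let $\Fr$ denote Frobenius. The exact sequence
\[0\to\Fr^*\cT\to\Sym^p\cT\to\Gamma^p\cT\to\Fr^*\cT\to0\]
shows that \eqref{eq-top} surjects onto $H^{p+1}((\Fr^*\cT)(-1))$. By \eqref{eq-T}, this is $H^{p+2}(\cO_\PP(-2p-1))\neq0$. So $\K_{a,1}(C_F)\neq0$.

Lift $q$ and $F$ to the Witt ring $O$ of $\bbF$. Proposition \ref{prop-model} and \eqref{eq-top} hold equally in characteristic zero, where $\Gamma^p\simeq\Sym^p$. So the generic fibre of the lifted curve has $\K_{a,1}=0$.

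\emph{Deformation.} Consider the versal deformation of $C_F$ over the factorial ring $O[[t_1,\dots,t_{3g-3}]]$, with singular fibres along $t_1\cdots t_g=0$. No smooth geometric fibre has a pencil of degree at most $a+1$. Otherwise, by properness of the relative Hilbert scheme, $C_F$ would contain a subscheme $D$ of length $a+1$ with $h^1(\omega\otimes I_D)\geq2$, contradicting Lemma \ref{lem-BN}.

The cohomology of $\bigwedge^aM\otimes\omega$ on the fibres is computed by a map $E^0\to E^1$ of free modules of equal rank. The space $\bigwedge^{a+1}H^0(\omega)$ gives a direct summand of $E^0$ lying in the kernel. By Serre duality, there is a free quotient of $E^1$ of the same rank on which the image vanishes. Removing both, we get a square matrix whose kernel at each point is $\K_{a,1}$ of the fibre. Its determinant $\delta$ is not a unit.

None of $t_1,\dots,t_g$ divides $\delta$, since they vanish on the lifted curve and $\delta$ does not. So a prime factor of $\delta$ other than $p$ would give a smooth fibre in characteristic zero with $\K_{a,1}\neq0$. The theorem quoted above excludes this. Therefore $p\mid\delta$, and $\K_{a,1}(C)\neq0$ for the general curve $C$ in characteristic $p$.

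\emph{Rank.} A syzygy of rank $a+1$ is represented by
\[\sum_b(-1)^b\,u_0\wedge\dots\widehat{u_b}\dots\wedge u_a\otimes v_b,\qquad u_bv_c=u_cv_b,\]
with the $u_b$ independent. So $v_b=fu_b$ for a rational function $f$, which is nonconstant because the class is nonzero. The polar divisor $D$ of $f$ has $h^0(D)\geq2$ and $h^1(D)\geq a+1$. Subtracting $h^0(D)-2$ points gives a pencil of degree at most $a+1$, and we have seen that $C$ has none.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $g\leq2p+2$. The space $\K_{i,1}(C)$ vanishes unless $1\leq i\leq g-2$. For such $i$, put $j=g-1-i$, so that $\min(i,j)\leq p$. If $i\leq j$, then (A) holds for $(i,j)$, and $\K_{i,1}(C)$ is spanned by syzygies of rank $i+1$ by Theorem \ref{thm-refined}. If $i>j$, then (A) holds for $(j,i)$, and the same theorem gives $\K_{i,1}(C)=0$. The failure for $g=2p+3$ is Proposition \ref{prop-sharp}.
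\end{proof}

\begin{remark}\label{rem-limit}
For the curves $C_F$, conditions (A) and (B) cannot be weakened to the existence of a single one-digit number in $[i,j]$. Take $p=2$ and $(i,j)=(4,5)$, so that $\PP=\PP^5$. There are exact sequences
\[0\to\bw^2\cT\to\Gamma^2\cT\to\Fr^*\cT\to0,\qquad0\to\bw^3\cT\to\Gamma^3\cT\to\Fr^*\cT\otimes\cT\to0,\]
with $\bigwedge^2\cT=\Omega^3(2)$ and $\bigwedge^3\cT=\Omega^2$. With \eqref{eq-T}, they show that $\cT$ and $\Gamma^2\cT$ have no cohomology, while $h^3(\Gamma^3\cT)=1$ and $h^4(\Gamma^3\cT)=0$. By \eqref{eq-BR}, we get $W^{(5)}_4=0$, and $B_0$ has codimension one in $H^0(\cN(4))$.

By the proof of Lemma \ref{lem-BN}, all $4$-special subschemes of $C_F$ are of the kind occurring in Lemma \ref{lem-pfaffian}. So for general $F$ of degree $10$ we have $\K_{5,1}(C_F)=0$, and yet $\cS_4(F)$ has dimension $83$ inside the $84$-dimensional space $\K_{4,1}(C_F)$. We do not know whether the conjecture holds for the general smooth curve of genus $10$ in characteristic $2$.
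\end{remark}

\end{document}
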